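\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Pl}{\underline{\mathbb P}}
\newcommand{\Pu}{\overline{\mathbb P}}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\bQ}{\bar Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{AssL}{Assumption L}
\newtheorem*{AssW}{Assumption W}

\title{Sharp concentration of Fleming--Viot particle systems\\ in the non-uniform case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
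\maketitle

\begin{abstract}
We consider mean-field particle approximations of a quasi-stationary distribution, with bounded killing, under a Lyapunov condition. The semi-group need not converge uniformly in the initial condition, and its principal eigenfunction may be unbounded. We prove a time-uniform concentration inequality and matching lower bounds. The exponential speed $N$ of the uniform case is false in general: the correct speed is $\sqrt N$ for subcritical Galton--Watson processes, and $N^{2/(2+\lambda)}$ for an Ornstein--Uhlenbeck process killed in a bounded region, $\lambda$ being the principal eigenvalue. For processes that do not come down from infinity, speed $N$ holds if and only if the killing rate at infinity exceeds $\lambda$.
\end{abstract}

\section{Introduction}

Let $X$ be a Markov process on a state space $E$, killed at a bounded rate $V\geq0$. Its Feynman--Kac semi-group, and its law at time $t$ conditioned on survival, are
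\[
Q^V_tf(x)=\E_x\Big(f(X_t)e^{-\int_0^tV(X_s)\dd s}\Big),\qquad
\Phi_t(\eta)(f)=\frac{\eta Q_t^Vf}{\eta Q^V_t\one}.
\]
The Fleming--Viot system \cite{BHM,DM} approximates $\Phi_t$ by the empirical measure $\eta^N_t$ of $N$ copies of $X$, a killed copy being restarted at the position of a uniformly chosen one. It is run for a long time in order to compute the quasi-stationary distribution (QSD) $\eta_\infty$ and the eigenvalue $\lambda=\eta_\infty(V)$. Together with the principal eigenfunction $h$, they satisfy
\begin{equation}\label{eq:eigen}
\eta_\infty Q^V_t=e^{-\lambda t}\eta_\infty,\qquad Q_t^Vh=e^{-\lambda t}h,\qquad \eta_\infty(h)=1.
\end{equation}

Journel and Rousset \cite{JR} proved that an error of size $u\leq1$ has probability at most $Ce^{-cNu^2}$, uniformly in time. They work in the \emph{uniform case}, in which $\log h$ is bounded and $\Phi_t(\eta)$ converges uniformly in $\eta$. This excludes, for instance, Ornstein--Uhlenbeck and branching processes. They leave sharp concentration estimates outside the uniform case as an open problem.

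We solve this problem for processes satisfying a Lyapunov condition. Theorem~\ref{thm:upper} states that, for $u\leq 1$,
\begin{equation}\label{eq:intro}
\sup_{t\geq0}\PP\big(|\eta^N_t(f)-\Phi_t(\eta^N_0)(f)|\geq u\big)\leq Ce^{-cNu^2}+CN^3e^{-c\Psi(Nu)},
\end{equation}
where $\Psi$ is an explicit function, which in general is sublinear. The second term cannot be removed. Indeed, Theorem~\ref{thm:lower} states that for all large $R$,
\begin{equation}\label{eq:intro2}
\liminf_{t\to\infty}\PP\big(\eta^N_t(h)\geq2\big)\geq c\,\eta_\infty(h\geq R)^C\,e^{-CN/R}.
\end{equation}
This matches \eqref{eq:intro} when the weights defining $\Psi$ reflect the true tail of $h$. The event behind \eqref{eq:intro2} is the following. One particle travels to $\{h\geq R\}$ and founds there a family of about $N/R$ particles. At almost no further cost, this family then takes over a positive fraction of the system.

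The same effect is seen on bounded test functions. In three standard families of models we determine the exact order of $-\log\PP$ for a fixed small error (Theorem~\ref{thm:examples}). For the diffusions, $V$ equals a constant $v$ near infinity and $a=\lambda-v$.
\begin{center}
\begin{tabular}{ll}
Process & Speed\\\hline
Ornstein--Uhlenbeck, $a<0$ & $N$\\
Ornstein--Uhlenbeck, $a=0$ & $N/\log N$\\
Ornstein--Uhlenbeck, $a>0$ & $N^{2/(2+a)}$\\
Subcritical Galton--Watson & $\sqrt N$\\
Drift $-x|x|^{p-1}$, $0<p<1$, $a>0$ & $(\log N)^{(1+p)/(1-p)}$, with exact constant
\end{tabular}
\end{center}
Finally, Theorem~\ref{thm:iff} gives a necessary and sufficient condition for the inequality of \cite{JR} to hold when $X$ does not come down from infinity. Boundedness of $h$ is not enough, as the second line of the table shows.

Under uniform stability assumptions, time-uniform $L^p$ bounds at rate $N^{-1/2}$ are proved in \cite{R,CC}, and concentration inequalities in discrete time in \cite{DR}. Time-uniform weak errors for hard killing in a bounded domain are treated in \cite{CCJS}. In the non-uniform case, convergence of the stationary system to $\eta_\infty$ was proved for Galton--Watson processes in \cite{AFGJ}. It was proved at a rate $N^{-\alpha}$, $\alpha<1/2$, in \cite{CV}, from which we take our Lyapunov condition. For discrete time models with unbounded potentials, time-uniform $L^p$ bounds were obtained in \cite{CDM}, and brought very recently to the rate $N^{-1/2}$ by Del~Moral, Gerber and Jasra \cite{DGJ}. These are bounds on moments, which do not distinguish between the lines of the table. We know of no earlier work in which the sublinear speeds appear. Hard killing and unbounded $V$ are not considered here.

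Like \cite{R,JR}, we follow the particle system against a test function that evolves backward in time, and we use the unbiased estimator of \cite{DM}. Instead of exponentiating the error as in \cite{JR}, we use products $\prod_i(1+\xi_t(X^i_t))$, a classical device for branching processes \cite{McK}. No estimate on the \textit{carr\'e du champ} is then needed. The truncation that produces the two terms of \eqref{eq:intro} is modelled on the theory of sums of heavy-tailed variables \cite{Nag}.

Section~\ref{sec:results} contains the assumptions, the theorems and the examples. In Section~\ref{sec:proofs} the theorems are deduced from four propositions, which are proved in Section~\ref{sec:props}.

\section{Precise Results and Examples}\label{sec:results}

\subsection{Notations}

We set $v_*=\sup V$ and $\bQ_t=e^{\lambda t}Q^V_t$. The semi-group of $X$ is $P_t$, so that $e^{-v_*t}P_t\leq\bQ_t\leq e^{\lambda t}P_t$. All sets and functions are measurable. Unless otherwise stated, the constants $c,C>0$ depend only on the model, and they may change from line to line.

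We take $N\geq2$ and a deterministic initial configuration. For a property $\mathcal A$ of a probability measure $\eta$, we write
\[
\Pl(\mathcal A)=\liminf_{t\to\infty}\PP(\eta^N_t\text{ satisfies }\mathcal A),\qquad
\Pu(\mathcal A)=\limsup_{t\to\infty}\PP(\eta^N_t\text{ satisfies }\mathcal A).
\]
Our bounds on $\Pl$ and $\Pu$ hold for every initial configuration. By Fatou's lemma, they also hold under every invariant law of the particle system.

\subsection{Basic considerations}\label{sec:basic}

The space $E$ is Polish and $X$ is a conservative \textit{c\`adl\`ag} strong Markov process. For functions $\ph,\psi$ on $[0,T]\times E$, bounded by a multiple of the Lyapunov function $U$ below, we write $(\partial_t+L)\ph=\psi$ if
\[
\ph_s=P_{T-s}\ph_T-\int_s^TP_{t-s}\psi_t\,\dd t,\qquad s\leq T.
\]
Then $\ph_t(X_t)-\int_0^t\psi_s(X_s)\dd s$ is a martingale. It is \textit{c\`adl\`ag}, because by the strong Markov property it is the optional projection of its final value. By Duhamel's formula,
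\begin{equation}\label{eq:duhamel}
\ph_s=\bQ_{T-s}f+\int_s^T\bQ_{t-s}q_t\,\dd t\quad\text{satisfies}\quad(\partial_t+L)\ph=(V-\lambda)\ph-q.
\end{equation}
A product of independent martingales is a martingale. Hence the Leibniz rule holds for products of such functions evaluated at \emph{distinct} independent copies of $X$. This is the only calculus we use, so no assumption on the domain of $L$ is required.

\subsection{Mathematical setting}

The particles $X^1,\dots,X^N$ move as independent copies of $X$. In addition, when their empirical measure is $\eta$, particle $i$ jumps onto particle $j$ at rate $K_\eta(X^i,X^j)/N$. We assume $0\leq K_\eta\leq K_*$ and, for bounded $f$,
\begin{equation}\label{eq:kernel}
\iint\big(f(y)-f(x)\big)K_\eta(x,y)\,\eta(\dd x)\eta(\dd y)=\eta(V)\eta(f)-\eta(Vf).
\end{equation}
These selection jumps are constructed by thinning a Poisson clock of rate $NK_*$. The \emph{Fleming--Viot kernel} is $K_\eta(x,y)=V(x)$. The lower variance kernel of \cite{JR} is also covered.

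We shall use the unnormalized measure
\[
\gamma^N_t=\exp\Big(\int_0^t\big(\lambda-\eta^N_s(V)\big)\dd s\Big)\,\eta^N_t .
\]
By \eqref{eq:duhamel} and \eqref{eq:kernel}, $s\mapsto\gamma^N_s(\bQ_{t-s}f)$ is a martingale for bounded $f$. Thus
\begin{equation}\label{eq:unbiased}
\E\gamma^N_t(f)=\eta^N_0\bQ_tf,\qquad \gamma_t^N(\one)\leq e^{\lambda t}.
\end{equation}

\subsection{Main assumptions and results}

We say that there is a \emph{gap with weight} $F\geq1$ if, for some $C,\rho>0$,
\[
|\bQ_tf-\eta_\infty(f)h|\leq Ce^{-\rho t}F\qquad\text{for all }t\geq0\text{ and }|f|\leq F.
\]

\begin{AssL}
There is a continuous function $U\geq1$ with the following properties.
\begin{itemize}
\item For some $\kappa>v_*$ and $b>0$ we have $LU\leq-\kappa U+b$, in the sense that $U(X_t)+\int_0^t(\kappa U(X_s)-b)\dd s$ is a supermartingale from every starting point.
\item There are $\lambda,\eta_\infty,h$ satisfying \eqref{eq:eigen}, with $\eta_\infty(U)<\infty$ and $\inf h>0$ on each sublevel set of $U$, and there is a gap with weight $U$.
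\end{itemize}
\end{AssL}

The function $U$ measures how rarely a point is visited. Two smaller weights measure the influence of a particle located there.

\begin{AssW}
There are functions $H\geq1$ and $W$ with $H^3\leq W\leq CU$, such that $\bQ_tH\leq CH$ for all $t\geq0$ and there is a gap with weight $W$.
\end{AssW}

We use the same $\rho$ for both gaps. Letting $t\to\infty$ in $\bQ_t\one\leq CH$ gives $h\leq CH$, and therefore
\begin{equation}\label{eq:QW}
\bQ_tW\leq C(H+e^{-\rho t}W).
\end{equation}
Typically $H$ is of order $1+h$. Define
\[
S(x)=\log W(x)+\frac1{H(x)}\sup_{t\leq\rho^{-1}\log W(x)}\Big(\bQ_t(H^2)(x)+\int_0^t\bQ_s(H^2)(x)\dd s\Big).
\]
Note that $S\geq H$. One may think of $S(x)$ as the size reached by a family founded at $x$, given that it survives. Finally, let
\[
\sigma(r)=\max\Big(1,\sup_{\{U<e^r\}}S\Big),\qquad \Psi(z)=\sup_{r\geq1}\,\min\Big(r,\frac z{\sigma(r)}\Big).
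\]

\begin{rem}\label{rem:S}
If $H=1$, then $S\leq C(1+\log W)$. If $W=H^3$, then $S\leq CH$, since the Cauchy--Schwarz inequality and \eqref{eq:QW} give $\bQ_t(H^2)\leq(\bQ_tH\;\bQ_tW)^{1/2}\leq C(H+e^{-\rho t/2}H^2)$.
\end{rem}

\begin{thm}\label{thm:upper}
Suppose Assumptions L and W, and let $b_0\geq1$. There are $c,C>0$, depending also on $b_0$, such that for all $N$, $u\in(0,1]$ and $|f|\leq H$, and all initial configurations with $\eta^N_0(U)\leq b_0$,
\[
\sup_{t\geq0}\PP\big(|\eta^N_t(f)-\Phi_t(\eta^N_0)(f)|\geq u\big)\leq Ce^{-cNu^2}+CN^3e^{-c\Psi(Nu)}.
\]
The same bound holds for $\Pu(|\eta(f)-\eta_\infty(f)|\geq u)$, whatever the initial configuration.
\end{thm}

When $H=W=1$, the function $\Psi$ is linear at infinity. The second term is then absorbed by the first, since only $u\geq N^{-1/2}$ matters. Taking also $U=1$ gives the concentration inequality of \cite{JR} for the supremum norm, without its gradient conditions.

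\begin{thm}\label{thm:lower}
Suppose Assumptions L and W and $\lambda>0$, and take the Fleming--Viot kernel. There are $c,C>0$ such that the following holds for all $N$.
\begin{enumerate}
\item[(a)] For $R\geq C$, \quad $\Pl(\eta(h)\geq2)\geq c\,\eta_\infty(h\geq R)^Ce^{-CN/R}$.
\item[(b)] For $\ell\geq C$ and $R\geq C\ell$,
\[
\Pl\big(\eta(V)\leq\lambda-\rho/\ell\big)\geq\eta_\infty\big(h\geq R,\ W\leq e^\ell\big)^C\,e^{-C\ell(1+N/R)}.
\]
\end{enumerate}
In particular, if $\sigma$ is unbounded and $\eta_\infty(h\geq c_1\sigma(r))\geq e^{-r/c_1}$ for some $c_1>0$ and all large $r$, then $\Pl(\eta(h)\geq2)\geq e^{-C'\Psi(N)}$ for some $C'$ and all large $N$.
\end{thm}

The last statement follows from (a) with $R=c_1\sigma(r)$ and $r=2\Psi(N)$, because then $N/\sigma(r)\leq\Psi(N)$. It shows that $\Psi$ is the right exponent in Theorem~\ref{thm:upper}. Part (b) shows that the same obstruction affects the usual estimator $\eta^N_t(V)$ of $\lambda$. In applications $\ell$ is of order $\log N$.

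The next theorem characterizes concentration at speed $N$. Its hypothesis \eqref{eq:remote} says that $X$ does not come down from infinity. It is a form of the remoteness condition of \cite{FKMP}.

\begin{thm}\label{thm:iff}
Suppose Assumption L with $U$ unbounded and $\lambda>0$, and take the Fleming--Viot kernel. Assume that $P_1(x,\cdot)\ll\eta_\infty$ for all $x$, and that for all $t,R>0$,
\begin{equation}\label{eq:remote}
P_t(x,\{U\leq R\})\to0\quad\text{as }U(x)\to\infty.
\end{equation}
The following are equivalent.
\begin{enumerate}
\item[(i)] The bounds of Theorem~\ref{thm:upper} hold for $|f|\leq1$ with right-hand side $Ce^{-cNu^2}$.
\item[(ii)] For some choice of initial configurations, every bounded $f$ and every $u>0$,
\[
\limsup_{N\to\infty}N^{-1}\log\Pl\big(|\eta(f)-\eta_\infty(f)|\geq u\big)<0.
\]
\item[(iii)] For some $t>0$, $\limsup_{U(x)\to\infty}Q^V_t\one(x)<e^{-\lambda t}$.
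\item[(iv)] There is a gap with weight $\one$.
\end{enumerate}
\end{thm}

If $V(x)\to v$ as $U(x)\to\infty$, then \eqref{eq:remote} gives $Q^V_t\one(x)\to e^{-vt}$, and (iii) reads $v>\lambda$.

\subsection{Examples}\label{sec:examples}

We consider two classes of processes.

\emph{Diffusions.} Let $E=\R^d$ and $L=\Delta-\nabla\Theta\cdot\nabla$, where $\Theta\geq0$ is smooth and equals $|x|^{1+p}/(1+p)$ outside a ball, with $0<p\leq1$. For $p=1$ we take $\Theta=|x|^2/2$, the Ornstein--Uhlenbeck process. The bounded function $V$ is not almost everywhere zero and equals a constant $v$ outside a ball. We set $a=\lambda-v$. If $V$ has compact support, then $a=\lambda>0$.

\emph{Galton--Watson processes.} Each individual is replaced at rate $1$ by $j$ children with probability $p_j$. The law $(p_j)$ has mean $m<1$ and an exponential moment, and $p_0+p_1<1$. Here $E=\{1,2,\dots\}$, and the transition $1\to0$ is replaced by killing, so that $V=p_0\one_{\{1\}}$. In this case $h(x)$ is proportional to $x$, $v=0$ and $a=\lambda=1-m$.

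We say that the system \emph{concentrates at speed} $s_N$ if both of the following hold for large $N$:
\begin{itemize}
\item for every bounded $f$ and $u>0$, $\Pu(|\eta(f)-\eta_\infty(f)|\geq u)\leq e^{-c(f,u)s_N}$ with $c(f,u)>0$;
\item for some set $A$ and some $u>0$, $\Pl(\eta(A)-\eta_\infty(A)\geq u)\geq e^{-Cs_N}$.
\end{itemize}

\begin{thm}\label{thm:examples}
Take the Fleming--Viot kernel.
\begin{enumerate}
\item[(a)] Let $\omega=2/(2+a)$ for the Ornstein--Uhlenbeck process with $a>0$, and $\omega=1/2$ for the Galton--Watson process. The system concentrates at speed $N^\omega$. More precisely, for $|f|\leq1$ and $u\in(0,1]$,
\[
\Pu\big(|\eta(f)-\eta_\infty(f)|\geq u\big)\leq C\exp\big(-c\min(Nu^2,(Nu)^\omega)\big).
\]
Conversely, there are a set $A$ and $\eps,u_0>0$ such that for large $N$ and $N^{-\eps}\leq u\leq u_0$,
\[
\Pl\big(\eta(A)-\eta_\infty(A)\geq u\big)\geq\exp\big(-C(Nu)^\omega\big).
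\]
\item[(b)] For the Ornstein--Uhlenbeck process, the system concentrates at speed $N/\log N$ if $a=0$, and at speed $N$ if $a<0$.
\item[(c)] If $p<1$ and $a>0$, the system concentrates at speed $(\log N)^q$, where $q=\frac{1+p}{1-p}$. Moreover, if $A$ is the complement of a large ball and $u>0$ is small, the event $\{\eta(A)-\eta_\infty(A)\geq u\}$ has, under both $\Pl$ and $\Pu$, probability
\[
\exp\big(-(I+o(1))(\log N)^q\big),\qquad I=\frac1{1+p}\Big(\frac{1-p}a\Big)^q.
\]
\end{enumerate}
\end{thm}

The upper bounds come from Theorem~\ref{thm:upper}. They therefore hold for every kernel, and uniformly in time around $\Phi_t(\eta^N_0)$ if the particles start in a fixed compact set. Assumption W will be checked with the next lemma.

\begin{lem}\label{lem:weights}
Suppose Assumption L. Let $1\leq F\leq CU$ and $\eps\geq0$, and let $\tau$ be the hitting time of a set $\{U\leq R\}$. Assume that $(L+\lambda-V)F\leq-\eps F$ outside this set, in the sense that $\exp(\int_0^{t\wedge\tau}(\eps+\lambda-V(X_s))\dd s)F(X_{t\wedge\tau})$ is a supermartingale. Then $\bQ_tF\leq CF$ for all $t$. If $\eps>0$, there is a gap with weight $F$.
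\end{lem}

\begin{proof}
With $e_t=\exp\int_0^t(\lambda-V(X_s))\dd s$, the strong Markov property gives
\begin{equation}\label{eq:entrance}
\bQ_t\ph(x)=\E_x\big(e_t\ph(X_t);\tau>t\big)+\E_x\big(e_\tau\bQ_{t-\tau}\ph(X_\tau);\tau\leq t\big).
\end{equation}
On $\{U\leq R\}$ we have $\bQ_tF\leq C$ by Assumption L. Taking $\ph=F$ yields $\bQ_tF\leq CF$, and hence $h\leq CF$. Now let $\ph=f-\eta_\infty(f)h$ with $|f|\leq F$. Then $|\ph|\leq CF$, and $|\bQ_t\ph|\leq Ce^{-\rho t}$ on $\{U\leq R\}$. Thus \eqref{eq:entrance} gives $|\bQ_t\ph|\leq Ce^{-\min(\eps,\rho)t}F$.
\end{proof}

If $\kappa>3\lambda$, the lemma applies to $F=U^{1/3}$ by concavity. Assumption W is then a consequence of Assumption L, with $H=U^{1/3}$ and $W=U$. Its purpose is to allow smaller weights, which give sharp exponents.

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{The main estimates}

Assumption L is in force from now on. Put $\kappa'=\kappa-v_*$ and $b_1=1+b/\kappa'$. By \eqref{eq:kernel}, selection contributes at most $v_*\eta^N_t(U)$ to the drift of $\eta^N_t(U)$. Hence $\eta^N_t(U)+\int_0^t(\kappa'\eta^N_s(U)-b)\dd s$ is a supermartingale. This implies
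\begin{equation}\label{eq:lyap}
\E\eta^N_t(U)\leq e^{-\kappa't}\eta^N_0(U)+b/\kappa',
\end{equation}
and, by the maximal inequality,
\begin{equation}\label{eq:exit}
\PP\big(\text{some particle visits }\{U\geq e^r\}\text{ during }[t,t+T]\big)\leq Ne^{-r}\big(\E\eta^N_t(U)+bT\big).
\end{equation}

The upper bound rests on one exponential estimate. For a family $n=(n_t)$ of functions, set
\[
\cK_t[n]=\bQ_t(n_0^2)+\int_0^t\bQ_{t-s}(n_s^2)\dd s,\qquad C_*=e^\lambda+11(v_*+2K_*).
\]

\begin{prop}\label{prop:exp}
Let $D\subset E$ and $\Gamma\geq1$. Let $\tau$ be the first time at which a particle is outside $D$ or $\gamma^N_t(\one)\geq\Gamma$. Let $\theta>0$, and suppose that for all $t\leq T$,
\[
|\bQ_tf|\leq n_t\leq C\sqrt U\ \text{ on }E,\qquad \theta n_t\leq\tfrac12\ \text{ and }\ C_*\theta\,\cK_t[n]\leq n_t\ \text{ on }D.
\]
Then, for all $\delta>0$,
\[
\PP\big(|\gamma^N_T(f)-\eta^N_0\bQ_Tf|\geq\delta\Gamma,\ \tau>T\big)\leq2\exp\Big(-N\theta\delta+C_*N\theta^2\,\frac{\eta^N_0(\cK_T[n])}\Gamma\Big).
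\]
\end{prop}

The next three propositions concern the Fleming--Viot kernel with $\lambda>0$. The cost of sending one particle to a set $B$ is measured by
\[
\pi_s(B)=\inf\{\eta P_s(B):\ \eta\text{ a probability measure},\ \eta(U)\leq2b_1\}.
\]
Assumption L gives $\pi_s(B)\geq e^{-\lambda s}(c\,\eta_\infty(B)-Ce^{-\rho s})$. So if $\eta_\infty(B)>0$,
\begin{equation}\label{eq:access}
\pi_s(B)\geq c\,\eta_\infty(B)^{1+\lambda/\rho}\quad\text{for some }s\leq C+\rho^{-1}\log(1/\eta_\infty(B)).
\end{equation}
The first proposition creates a family of about $k$ particles at a cost linear in $k$.

\begin{prop}\label{prop:family}
There is $t_0>0$ with the following property. Let $\eta^N_0(U)\leq2b_1$, let $k\in\{1,\dots,N\}$, and let $s,B$ satisfy $\pi_s(B)>0$. There is a random configuration, of law $\QQ$, such that
\[
\PP(\eta^N_{s+t_0}\in\cdot)\geq\pi_s(B)\,e^{-C(k+s)}\,\QQ(\eta\in\cdot).
\]
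Its empirical measure splits as $\eta=\eta^0+\eta^1$, where $\eta^1$ consists of $n\leq k$ marked particles, and:
\begin{itemize}
\item $\E_\QQ n\geq k/16$ and $\E_\QQ\eta^0(U)\leq3b_1$;
\item given $n$, $\eta^0$ and a random point $x\in B$, each marked particle has law $P_{t_0}(x,\cdot)$.
\end{itemize}
\end{prop}

The family can then take over in two ways. Either the semi-group amplifies it, or it stays critical for a long time and grows by chance.

\begin{prop}\label{prop:fast}
Let $|f|\leq1$, $u\in(0,1]$ and $s,t\geq0$. Suppose that $P_{t_0}\bQ_t(f-\eta_\infty(f)-u)\geq G$ on $B$, where $G\geq C$. Then
\[
\Pl\big(\eta(f)-\eta_\infty(f)>u\big)\geq c\,u\,\pi_s(B)\exp\Big(-C\Big(s+t+\frac{N(u+e^{-\rho t})}G\Big)\Big).
\]
\end{prop}

\begin{prop}\label{prop:slow}
For every $M\geq1$ there are $u_1,c,C>0$ with the following property. Let $C\leq t\leq c\log N$ and $G_t=\sup_{t'\leq t}\bQ_{t'}\one$. If $A,B$ are sets such that $P_{t_0}\bQ_t\one_A\geq1/M$ and $P_{t_0}(G_t^2)\leq M$ on $B$, then for all $s\geq0$,
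\[
\Pl\big(\eta(A)\geq u_1\big)\geq\pi_s(B)\exp\big(-C(s+N/t)\big).
\]
\end{prop}

\subsection{A bound on one time window}

Suppose Assumption W. Fix $r\geq1$, write $\sigma=\sigma(r)$ and $D=\{U<e^r\}$, and let $\zeta$ be the first time at which a particle is outside $D$. On $D$ we have $H\leq\sigma$ and $W\leq e^\sigma$.

\begin{lem}\label{lem:window}
Let $\Lambda\geq1$, and suppose that $\eta_0=\eta^N_0$ and $T\geq0$ satisfy
\[
\eta_0(H)\leq\Lambda\eta_0(h),\qquad\eta_0(W)\leq\Lambda e^{\rho T/2}.
\]
Put $\beta=1/(\sigma+T)$. For $|f|\leq H$ and $u\in(0,1]$, with constants depending also on $\Lambda$,
\begin{gather}
|\Phi_T(\eta_0)(f)-\eta_\infty(f)|\leq Ce^{-\rho T/2},\label{eq:flow}\\
\PP\big(|\eta^N_T(f)-\Phi_T(\eta_0)(f)|\geq u,\ \zeta>T\big)\leq2e^{-cNu\min(u,\beta)}+2(T+2)e^{-cN\beta}.\label{eq:window}
\end{gather}
\end{lem}

\begin{proof}
\emph{Step 1: the flow.} We claim that
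\begin{equation}\label{eq:mass}
\eta_0\bQ_T\one\geq c\,\eta_0(H).
\end{equation}
For large $T$ this follows from $\eta_0\bQ_T\one\geq\eta_0(h)-C\Lambda e^{-\rho T/2}$. For bounded $T$ it follows from $\eta_0\bQ_T\one\geq e^{-v_*T}$ and $\eta_0(H)\leq\Lambda e^{\rho T/2}$. Now \eqref{eq:flow} follows from the gap with weight $W$. For \eqref{eq:window} we may assume that $\eta_0$ is supported in $D$.

\emph{Step 2: second moments.} For $t\geq\rho^{-1}\log W(x)$, \eqref{eq:QW} gives $\bQ_t(H^2)(x)\leq CH(x)$. By the definition of $S$, it follows that for all $t\geq0$,
\begin{equation}\label{eq:KH}
\cK_t[H]\leq C(S+t)H.
\end{equation}
Let $m_t=\min(H,e^{-\rho t/4}\sqrt W)$. From $m_s^2\leq e^{-\rho s/2}W$ and \eqref{eq:QW},
\begin{equation}\label{eq:Km1}
\cK_t[m]\leq C(H+e^{-\rho t/2}W).
\end{equation}
These two bounds imply
\begin{equation}\label{eq:Km2}
\cK_t[m]\leq C(H+Sm_t).
\end{equation}
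Indeed, at a point where $m_t<H$ we have $e^{-\rho t/2}W=m_t^2\leq Sm_t$, and we use \eqref{eq:Km1}. At a point where $m_t=H$ we have $t\leq2\rho^{-1}\log W\leq CS$, and we use $\cK_t[m]\leq\cK_t[H]$ and \eqref{eq:KH}.

\emph{Step 3: the total mass.} Let $C_1\geq1$ satisfy $\bQ_t\one\leq C_1H$. Put $\Gamma=4e^\lambda C_1\eta_0(H)$ and define $\tau$ as in Proposition~\ref{prop:exp}. By \eqref{eq:mass} there is a constant $\delta\in(0,e^{-\lambda}/4]$ such that $\eta_0\bQ_T\one\geq2\delta\Gamma$.

Apply Proposition~\ref{prop:exp} to $\one$ with $n_t=C_1H$ and $\theta=\eps\beta$. On $D$ we have $n_t\leq C/\beta$ and, by \eqref{eq:KH}, $\cK_t[n]\leq Cn_t/\beta$. So its hypotheses hold for a small constant $\eps$. Decreasing $\eps$ if necessary, we get for all $t\leq T$
\[
\PP\big(|\gamma^N_t(\one)-\eta_0\bQ_t\one|\geq\delta\Gamma,\ \tau>t\big)\leq2e^{-N\beta(\eps\delta-C\eps^2)}\leq2e^{-cN\beta}.
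\]
Discard these events for $t=T$ and for the integers $t\leq T$. This accounts for the last term of \eqref{eq:window}.

Suppose now that $\zeta>T$. If $\tau>j$ for an integer $j\leq T$, then $\gamma^N_j(\one)\leq e^{-\lambda}\Gamma/2$, and so $\gamma^N_t(\one)\leq\Gamma/2$ on $[j,j+1]$. By induction $\tau>T$, and then $\gamma^N_T(\one)\geq\delta\Gamma$.

\emph{Step 4: the centered test function.} Let $\ph=f-\Phi_T(\eta_0)(f)$, so that $\eta_0\bQ_T\ph=0$. Since $H^3\leq W$,
\[
\min(H,e^{-\rho t}W)\leq H^{3/4}(e^{-\rho t}W)^{1/4}\leq e^{-\rho t/4}\sqrt W.
\]
Together with Assumption W and \eqref{eq:flow}, this gives $|\bQ_t\ph|\leq C_2m_t$ for $t\leq T$. Take $n_t=C_2(m_t+\beta H)$. On $D$ we have $n_t\leq C/\beta$ and, by \eqref{eq:KH} and \eqref{eq:Km2},
\[
\cK_t[n]\leq C\big(\cK_t[m]+\beta^2\cK_t[H]\big)\leq C(H+\sigma m_t)\leq Cn_t/\beta.
\]
Moreover $\eta_0(\cK_T[n])\leq C\Gamma$, by \eqref{eq:KH} and \eqref{eq:Km1}. Proposition~\ref{prop:exp} with $\theta=\eps\min(u,\beta)$ and $\eps$ small now yields
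\[
\PP\big(|\gamma^N_T(\ph)|\geq\delta u\Gamma,\ \tau>T\big)\leq2e^{-N\theta\delta u+CN\theta^2}\leq2e^{-cNu\min(u,\beta)}.
\]
Since $\eta^N_T(\ph)=\gamma^N_T(\ph)/\gamma^N_T(\one)$, Step 3 completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

It suffices to prove, for each $r\geq1$, the bound
\begin{equation}\label{eq:goal}
Ce^{-cNu^2}+CN^3\big(e^{-r}+e^{-cNu/\sigma}\big).
\end{equation}
We may assume that $u\geq N^{-1/2}$ and $\sigma\leq N$, as \eqref{eq:goal} is trivial otherwise. We may assume that $r\leq N$, since the case $r=N$ implies the bound for larger $r$. Changing $c$, we may also assume that $u\leq u_*$, a small constant fixed below.

Let $\cG=\{\eta:\eta(H)\leq\Lambda\eta(h)\}$. Choose $\Lambda\geq2\eta_\infty(H)+1$ so large that $\eta(U)\leq\max(b_0,2b_1)$ implies $\eta\in\cG$ and $\eta(W)\leq\Lambda$. This is possible because $h$ is bounded below on the sublevel sets of $U$.

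Put $T_u=C_3(\sigma+\log(1/u))\leq CN$, with $C_3$ large. If $T\leq2T_u$, then $\beta\geq c\min(u,1/\sigma)\geq cu/\sigma$. The right-hand side of \eqref{eq:window} is then at most
\[
\Delta(u):=2e^{-cNu^2}+CNe^{-cNu/\sigma}.
\]
With \eqref{eq:exit}, this proves \eqref{eq:goal} for $t\leq2T_u$.

A configuration supported in $D$ has $\eta(W)\leq e^\sigma$. Hence, for $C_3$ large, Lemma~\ref{lem:window} also shows that from any configuration in $\cG$,
\begin{equation}\label{eq:step}
\PP\big(|\eta^N_T(f)-\eta_\infty(f)|\geq u/2,\ \zeta>T\big)\leq\Delta(u),\qquad T_u\leq T\leq2T_u.
\end{equation}
If $\eta(H)\leq\eta_\infty(H)+\frac12$ and $\eta(h)\geq\frac12$, then $\eta\in\cG$. Apply \eqref{eq:step} to $H$ and $h/C$ with a small constant $u=u_*$, and write $T_*=T_{u_*}$. We obtain, from any configuration in $\cG$,
\begin{equation}\label{eq:stay}
\PP(\eta^N_T\notin\cG,\ \zeta>T)\leq CNe^{-cN/\sigma},\qquad T_*\leq T\leq2T_*.
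\end{equation}

We claim that for all $t\geq T_*$,
\begin{equation}\label{eq:good}
\PP(\eta^N_t\notin\cG)\leq CN^3\big(e^{-r}+e^{-cN/\sigma}\big).
\end{equation}
Divide $[0,t]$ into steps of equal length $T\in[T_*,2T_*]$. Going backward from $t$, group them into blocks of $\lceil r/(\kappa'T)\rceil$ steps. Let $J$ be the union of the last $\lceil2r\rceil$ blocks, or $J=[0,t]$ if there are fewer. Both the length of $J$ and its number of steps are at most $CN^2$.

By \eqref{eq:lyap} and \eqref{eq:exit}, all particles stay in $D$ during $J$, except with probability $CN^3e^{-r}$. On this event, by \eqref{eq:stay}, no step of $J$ leads from $\cG$ to its complement, except with probability $CN^3e^{-cN/\sigma}$. It is therefore enough that the system be in $\cG$ at one division point of $J$.

If $J=[0,t]$, this is true at time $0$. Otherwise, a block that starts with all particles in $D$ ends with $\eta(U)\leq2b_1$, hence in $\cG$, with probability at least $1/2$, by \eqref{eq:lyap}. So all blocks start in $D$ and fail with probability at most $2^{-2r}\leq e^{-r}$. This proves \eqref{eq:good}.

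For $t>2T_u$, use \eqref{eq:good} at time $t-T_u$, and then \eqref{eq:step} and \eqref{eq:exit} on $[t-T_u,t]$. This bounds $\PP(|\eta^N_t(f)-\eta_\infty(f)|\geq u/2)$ by \eqref{eq:goal}. Since $|\Phi_t(\eta^N_0)(f)-\eta_\infty(f)|\leq u/2$ by \eqref{eq:flow}, the first statement follows.

For an arbitrary initial configuration and $t$ large, the interval $J$ does not reach time $0$, and $\E\eta^N_s(U)\leq b_1$ from its beginning onward. The same argument then gives the second statement.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We use the inequalities $P_{t_0}h\geq e^{-\lambda t_0}h$ and $P_{t_0}W\leq CW$. We may assume that the sets in the statement have positive measure.

(a) Let $M=2\eta_\infty(W)/\eta_\infty(h\geq R)$ and $B=\{h\geq R,W\leq M\}$, so that $\eta_\infty(B)\geq\frac12\eta_\infty(h\geq R)$. Put $f=\min(h,M)$. As $h-f\leq h^2/M\leq CW/M$, we have $P_{t_0}f\geq e^{-\lambda t_0}R-C\geq cR$ on $B$.

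Apply Proposition~\ref{prop:family} with $k=\lceil48N/(cR)\rceil$, which is at most $N$ for large $R$. Then $\E_\QQ\eta(f)\geq3$, and so $\QQ(\eta(h)\geq2)\geq1/M$. By \eqref{eq:lyap},
\begin{equation}\label{eq:return}
\Pl(\eta(U)\leq2b_1)\geq1/2.
\end{equation}
The Markov property and \eqref{eq:access} now give (a).

(b) Let $B=\{h\geq R,W\leq e^\ell\}$ and $T=\ell/\rho$. For $x\in B$ put $g(t)=P_{t_0}\bQ_t\one(x)$. Then $g(0)=1$, $g'(t)=P_{t_0}\bQ_t(\lambda-V)(x)$ almost everywhere, and $g(T)\geq e^{-\lambda t_0}R-C$. Hence
\[
\int_0^Te^{-t/T}P_{t_0}\bQ_t(\lambda-V-1/T)(x)\,\dd t=e^{-1}g(T)-1\geq2cR.
\]
The integrand is at most $\lambda e^{\lambda T}$. Therefore $P_{t_0}\bQ_t(\lambda-V-1/T)(x)\geq cR/T$ for a set of times $t\leq T$ of measure at least $e^{-C\ell}$. By Fubini's theorem, this inequality holds for one time $t\leq T$ on a set $B'\subset B$ with $\eta_\infty(B')\geq e^{-C\ell}\eta_\infty(B)$. Apply Proposition~\ref{prop:fast} to $B'$ with $f=(\lambda-V)/v_*$, $u=1/(v_*T)$ and $G=cR/(v_*T)$, and conclude with \eqref{eq:access}.\qed

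\subsection{Proof of Theorem~\ref{thm:iff}}

The implication (iv)$\Rightarrow$(i) is Theorem~\ref{thm:upper} with $H=W=1$, and (i)$\Rightarrow$(ii) is clear.

(iii)$\Rightarrow$(iv). There is $\vartheta\in(0,1)$ such that $\bQ_t\one\leq\vartheta$ outside a sublevel set of $U$. On that sublevel set, $\bQ_t\one_{\{U>R\}}\leq CU/R\leq\vartheta$ for large $R$. Thus every bounded $g$ satisfies the Doeblin--Fortet inequality
\[
\|\bQ_tg\|_\infty\leq\vartheta\|g\|_\infty+e^{\lambda t}\sup_{\{U\leq R\}}|g|.
\]
Iterating it with $g=\bQ_s\one$, and using Assumption L for the last term, gives $\sup_s\|\bQ_s\one\|_\infty<\infty$. So $h$ is bounded. Iterating it with $g=\bQ_sf-\eta_\infty(f)h$, $|f|\leq1$, then gives (iv).

(ii)$\Rightarrow$(iii). Suppose that $\bar g(t):=\limsup_{U(x)\to\infty}\bQ_t\one(x)\geq1$ for all $t$. Let $A=\{U>R\}$ and $c_0=e^{-\lambda(t_0+1)}/4$. By \eqref{eq:remote}, for all $R,R',t$,
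\[
\limsup_{U(x)\to\infty}P_1\big(\one_{\{U>R'\}}P_{t_0}\bQ_t(\one_A-\tfrac12)\big)(x)=\frac12\limsup_{U(x)\to\infty}P_{t_0+1}\bQ_t\one(x)\geq2c_0\,\bar g(t+t_0+1).
\]
Since $P_1(x,\cdot)\ll\eta_\infty$, the set
\[
B=\big\{U>R',\ P_{t_0}\bQ_t(\one_A-\tfrac12)\geq c_0\,\bar g(t+t_0+1)\big\}
\]
has $\eta_\infty(B)>0$. By \eqref{eq:access}, $\pi_s(B)>0$ for some $s$ independent of $N$.

If $\bar g$ is unbounded, choose $R$ with $\eta_\infty(A)\leq1/4$. Proposition~\ref{prop:fast} applies to $f=\one_A$ and $u=1/4$ with $G$ arbitrarily large. It gives $\liminf_NN^{-1}\log\Pl(\eta(A)-\eta_\infty(A)>1/4)\geq-C/G$, which contradicts (ii).

Suppose instead that $\bar g\leq M_0$. Since $G_t\leq e^\lambda\max_{j\leq t}\bQ_j\one$, the maximum being over integers, we have $G_t\leq2e^\lambda M_0$ outside a sublevel set of $U$. Also $G_t\leq e^{\lambda t}$ everywhere. By \eqref{eq:remote}, $P_{t_0}(G_t^2)\leq5e^{2\lambda}M_0^2$ on $B$ if $R'$ is large. So Proposition~\ref{prop:slow} applies with a constant $M$ that depends neither on $t$ nor on $R$. Choose $R$ with $\eta_\infty(A)\leq u_1/2$. We get $\liminf_NN^{-1}\log\Pl(\eta(A)\geq u_1)\geq-C/t$ for all large $t$, which again contradicts (ii).\qed

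\subsection{Proof of Theorem~\ref{thm:examples}}

\emph{Assumption L.} For the diffusions take $U=e^{(1-\eps)\Theta}$ with $0<\eps<1$. For the Galton--Watson process take $U(x)=e^{\eps x}$ with $\eps$ small. In both cases $LU/U\to-\infty$ at infinity, so $\kappa$ can be taken arbitrarily large.

We use the following result \cite[Lemmas 2 and 3]{FRS}. Let $Q$ be a finite positive kernel and $(E_n)$ an exhaustion of $E$ by compact sets. Suppose that:
\begin{itemize}
\item $QU\leq\gamma_nU+b_n\one_{E_n}$ with $\gamma_n\to0$;
\item $Q(x,\cdot)\geq\alpha_n\nu_n$ on $E_n$, for some $\alpha_n>0$ and probability measures $\nu_n$ such that $Q(x,\cdot)\ll\sum_{n\geq n_0}2^{-n}\nu_n$ for all $x$ and $n_0$;
\item $Q$ is strong Feller.
\end{itemize}
Then $Q$ has a positive eigenfunction $h\leq CU$, and its $h$-transform is geometrically ergodic in the norm with weight $U/h$.

These conditions hold for $Q=Q^V_1$, with $\nu_n$ the normalized Lebesgue or counting measure on $E_n$. Indeed, $P_t$ has a continuous positive density, $e^{-v_*}P_1\leq Q^V_1\leq P_1$, and $Q^V_1$ is the uniform limit of $P_tQ^V_{1-t}$ as $t\to0$. The minorization bounds $h$ from below on compact sets. The operators $Q^V_t$, $t\leq1$, commute with $Q^V_1$ and are uniformly bounded for the weight $U$. Assumption L follows, and $\lambda=\eta_\infty(V)>0$.

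\emph{Upper bounds.} Outside a compact set $L+\lambda-V=L+a$. We use Lemma~\ref{lem:weights} and Remark~\ref{rem:S}, and write $\langle x\rangle=(1+|x|^2)^{1/2}$.
\begin{itemize}
\item For $p=1$ and $a>0$, at infinity
\[
(L+a)(|x|^a-|x|^{a-1})=-|x|^{a-1}+O(|x|^{a-2})\leq0,\qquad(L+a)\langle x\rangle^{3a}\leq-a\langle x\rangle^{3a}.
\]
So we may take $H=\langle x\rangle^a$ and $W=H^3$. Then $\sigma(r)\leq Cr^{a/2}$, and $\Psi(z)\geq cz^{2/(2+a)}$ for $z\geq1$.
\item For the Galton--Watson process, $(L+a)x=0$ and $(L+a)x^3\leq-ax^3$ at infinity. Take $H=x$ and $W=H^3$. Then $\sigma(r)\leq Cr$, and $\Psi(z)\geq c\sqrt z$ for $z\geq1$.
\item For $p=1$ and $a=0$, take $H=1$ and $W=\langle x\rangle$. Then $\sigma(r)\leq C\log(2+r)$, and $\Psi(z)\geq cz/\log(2+z)$ for $z\geq1$. For $a<0$, take $H=W=1$.
\item For $p<1$, let $\psi=\langle x\rangle^{1-p}/(1-p)$. Then $Le^{\theta\psi}/e^{\theta\psi}\to-\theta$ at infinity, for every real $\theta$. Take $H=e^{(a+\eps)\psi}$ and $W=H^3$. Fix $\delta\in(0,1)$ and let $r=(1-\delta)I(\log N)^q$. Then $\sigma(r)\leq CN^{\vartheta}$, where $\vartheta=\frac{a+\eps}a\big(\frac{1-\delta}{1-\eps}\big)^{1/q}<1$ for small $\eps$. The bound \eqref{eq:goal} is thus $O(N^3e^{-r})$ for fixed $u$.
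\end{itemize}
This proves all the upper bounds. In (a), the factor $N^3$ is absorbed because only $u\geq N^{-1/2}$ matters.

\emph{Lower bounds.} Let $A$ be the complement of a large ball, on which $V=v$. Suppose first that $a<0$. From a configuration with $\eta(U)\leq2b_1$, with probability at least $e^{-CN}$ no selection occurs during one unit of time and half of the particles end in $A$. With \eqref{eq:return}, this settles the case $a<0$.

Let now $a\geq0$. Formula \eqref{eq:entrance} gives $\bQ_t\one\leq C_0e^{at}$ on $E$, with $C_0$ independent of $A$. Define
\[
B_t=\{x:\ \PP_x(X\text{ stays in }A\text{ during }[0,t+t_0])\geq1/2\}.
\]
On $B_t$ we have $P_{t_0}\bQ_t\one_A\geq e^{at}/2$. If $a>0$, choose $A$ and $u_0$ with $\eta_\infty(A)+u_0\leq1/(4C_0)$. Proposition~\ref{prop:fast} with $G=e^{at}/4$ shows that for $u\leq u_0$ and large $t$,
\begin{equation}\label{eq:exlower}
\Pl\big(\eta(A)-\eta_\infty(A)\geq u\big)\geq c\,u\,\pi_s(B_t)\exp\big(-C(s+t+N(u+e^{-\rho t})e^{-at})\big).
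\end{equation}
It remains to estimate $\pi_s(B_t)$ and to choose $t$.

For $p=1$, the function $F=|x|^{-1}-|x|^{-2}$ satisfies $LF\leq F$ at infinity. So from $x$, a given ball is hit before time $t$ with probability at most $Ce^t/|x|$. Hence $B_t\supset\{|x|\geq Ce^t\}$, and $\pi_1(B_t)\geq\exp(-Ce^{2t})$ because $P_1$ is Gaussian. If $a>0$, choose $e^{(2+a)t}=Nu$. Then $e^{-\rho t}\leq u$ for $u\geq N^{-\eps}$ with $\eps$ small, and \eqref{eq:exlower} gives (a). If $a=0$, apply Proposition~\ref{prop:slow} with $M=\max(2,C_0^2)$, with $A$ such that $\eta_\infty(A)\leq u_1/2$, and with $t=c\log N$ for a small $c\leq1/4$. This gives (b).

For the Galton--Watson process, one individual has descendants at time $t+t_0$ with probability at least $ce^{-\lambda t}$, by the second moment inequality. The number of such individuals is binomial, and it bounds the population from below on $[0,t+t_0]$. Hence $B_t\supset\{x\geq Ce^{\lambda t}\}$. Fix $j\geq2$ with $p_j>0$. Starting from $x$, the probability of exactly $n$ reproductions during $[0,1]$, each with $j$ children, is at least
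\[
e^{-x-nj}\,\frac{p_j^n}{n!}\prod_{i=0}^{n-1}\big(x+i(j-1)\big)\geq e^{-x-nj}p_j^n.
\]
Thus $\pi_1(B_t)\geq\exp(-Ce^{\lambda t})$. Choosing $e^{2\lambda t}=Nu$ in \eqref{eq:exlower} gives (a).

For $p<1$, take $t=a^{-1}\log N$, fix $\delta>0$, and define $x_*$ by $x_*^{1-p}=(1-p)(1+\delta)t$. Since $Le^{-\psi}\leq(1+\delta/2)e^{-\psi}$ at infinity, the shell $B'=\{x_*\leq|x|\leq x_*+1\}$ is contained in $B_t$ for large $N$. Since $LH\leq-cH+C$, there are a fixed ball $B''$ and a time $s\leq C\log N$ such that $P_s\one_{B''}\geq1/2$ on $B'$.

Let $\mu=e^{-\Theta}\dd x$, which is reversible. If $\eta(U)\leq2b_1$, then $\eta P_1\geq c\one_{B''}\mu$. Therefore
\[
\pi_{s+1}(B')\geq c\,\mu(\one_{B''}P_s\one_{B'})=c\,\mu(\one_{B'}P_s\one_{B''})\geq c\exp\Big(-\frac{(x_*+1)^{1+p}}{1+p}\Big).
\]
The last exponent is equivalent to $-(1+\delta)^qI(\log N)^q$. The other factors in \eqref{eq:exlower} are at least $N^{-C}$, and $q>1$. Letting $\delta\to0$ gives (c).\qed

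\section{Proof of Propositions~\ref{prop:exp} to~\ref{prop:slow}}\label{sec:props}

\subsection{Proof of Proposition~\ref{prop:exp}}

Let $g_t=\bQ_tf$ and $\chi_t=C_*\cK_t[n]$. For $s\leq\min(1,t)$, the Cauchy--Schwarz inequality gives
\[
g_t^2=(\bQ_sg_{t-s})^2\leq e^\lambda\bQ_s(n_{t-s}^2).
\]
Take $s=t$ if $t\leq1$, and integrate over $s\in[0,1]$ otherwise. This shows that $\chi_t\geq g_t^2$ on all of $E$. Define
\[
w_t=\frac{\gamma^N_t(\one)}\Gamma,\qquad\xi_t=\theta w_t(g_{T-t}+\theta\chi_{T-t}),\qquad\Pi_t=\prod_{i=1}^N\big(1+\xi_t(X^i_t)\big).
\]
For $t\leq\tau$ we have $w_t\leq1$. So with $z=\theta w_tg_{T-t}$,
\begin{equation}\label{eq:positive}
1+\xi_t\geq1+z+z^2\geq3/4\quad\text{on }E.
\end{equation}
In particular $\Pi$ stays positive at time $\tau$, even if a particle then jumps far outside $D$. On $D$, the hypotheses give $|\xi_t|\leq2\theta w_tn_{T-t}\leq1$.

We compute the drift of $\Pi$ at a time $t<\tau$, writing $\eta=\eta^N_t$, $n=n_{T-t}$, $w=w_t$ and $\xi=\xi_t$. We use \eqref{eq:duhamel}, the identity $\dot w=(\lambda-\eta(V))w$, and the Leibniz rule of Section~\ref{sec:basic}. The drift equals $N\Pi_t$ times
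\[
\eta\Big(\frac{(V-\eta(V))\xi-C_*\theta^2wn^2}{1+\xi}\Big)+\iint\frac{\xi(y)-\xi(x)}{1+\xi(x)}K_\eta(x,y)\,\eta(\dd x)\eta(\dd y).
\]
In the terms not containing $C_*$, write $1/(1+\xi)=1-\xi/(1+\xi)$. The terms that are linear in $\xi$ cancel exactly, by \eqref{eq:kernel}. Since $3/4\leq1+\xi\leq2$ on $D$, what remains is at most
\[
\frac43(v_*+2K_*)\,\eta(\xi^2)-\frac{C_*}2\theta^2w\,\eta(n^2)\leq\Big(\frac{16}3(v_*+2K_*)-\frac{C_*}2\Big)\theta^2w\,\eta(n^2)\leq0.
\]
Thus $\Pi_{t\wedge\tau}$ is a positive local supermartingale, hence a supermartingale.

Since $1+z+z^2\geq e^z$ for $z\leq1$, \eqref{eq:positive} gives $\Pi_T\geq\exp(N\theta\gamma^N_T(f)/\Gamma)$ on $\{\tau>T\}$. Also $\Pi_0\leq\exp(N\eta^N_0(\xi_0))$ and $w_0=1/\Gamma$. Therefore
\[
\E\Big(e^{N\theta(\gamma^N_T(f)-\eta^N_0\bQ_Tf)/\Gamma};\ \tau>T\Big)\leq e^{N\theta^2\eta^N_0(\chi_T)/\Gamma}.
\]
Markov's inequality, applied to $f$ and to $-f$, concludes the proof.\qed

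\subsection{Proof of Propositions~\ref{prop:family} and~\ref{prop:fast}}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
Since $\lambda>0$ and $Q^V_t\one\leq Ce^{-\lambda t}U$, we can fix $t_0$ such that $Q^V_{t_0}\one\leq U/(24b_1)$. Mark one uniformly chosen particle, with label $i_0$, at time $0$. On $[0,s+t_0]$ we modify the selection rates as follows, $n$ being the current number of marked particles.
\begin{itemize}
\item Marked particles make no selection jump.
\item An unmarked particle at $x$ jumps onto each unmarked particle, itself included, at the usual rate $V(x)/N$.
\item After time $s$, and as long as $n<k$, it also jumps onto each marked particle at rate $(k/n)V(x)/N$, and then becomes marked. At other times these jumps are forbidden.
\end{itemize}
Call $\widetilde\QQ$ the resulting law. Under $\PP$, the jumps involving a marked particle have total rate at most $2v_*n$. Girsanov's formula for point processes thus gives, with $n$ the final number of marked particles,
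\[
\frac{\dd\widetilde\QQ}{\dd\PP}\leq\frac{k^{n-1}}{(n-1)!}\,e^{2v_*(s+kt_0)}\leq e^{k+2v_*(s+kt_0)}.
\]
Let $\QQ$ be the law of the final configuration under $\widetilde\QQ$ conditioned on $x:=X^{i_0}_s\in B$. This event has probability $\eta^N_0P_s(B)\geq\pi_s(B)$, which proves the comparison with $\PP$.

Under $\widetilde\QQ$, no selection rate depends on the positions of the marked particles. Hence, given $i_0$, the unmarked particles and the genealogical tree of the marked ones form an autonomous process, whose law is not affected by the conditioning. Given this process, the marked particles move freely along the tree. This proves the second property.

The computation leading to \eqref{eq:lyap} applies to the unmarked particles. It gives $\E\eta^0(U)\leq3b_1$ at all times.

It remains to bound $\E n$ from below. If $n=k$ with probability at least $1/2$, we are done. Otherwise, let $J$ be the number of selection jumps after time $s$ made while $n<k$. During this period an unmarked particle at $x$ jumps at rate $V(x)(N-n+k)/N\geq V(x)$. So the expected number of unmarked particles that do not jump during $[s,s+t_0]$, on the event that $n$ stays below $k$, is at most $N\,\E\eta^0_s(Q^V_{t_0}\one)\leq N/8$. Hence $\E J\geq(N-1)/2-N/8\geq N/8$. Each of these jumps creates a marked particle with probability $k/(N-n+k)\geq k/(2N)$, so $\E n\geq k/16$.
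\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fast}]
Let $\ph=f-\eta_\infty(f)-u$. By Assumption L, $|\bQ_t\ph|\leq C(u+e^{-\rho t})U$. Start from any configuration with $\eta(U)\leq2b_1$. Proposition~\ref{prop:family} gives
\[
\E_\QQ\,\eta(\bQ_t\ph)\geq\frac{kG}{16N}-C(u+e^{-\rho t}).
\]
This is at least $u$ for $k=\lceil C'N(u+e^{-\rho t})/G\rceil$, and $k\leq N$ if $G\geq2C'$.

Now run the unmodified system for a time $t$ from the law $\QQ$. By \eqref{eq:unbiased},
\[
u\leq\E\gamma^N_t(\ph)\leq2e^{\lambda t}\,\PP(\eta^N_t(\ph)>0).
\]
The result follows from Proposition~\ref{prop:family}, \eqref{eq:return} and the Markov property.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:slow}}

Constants may depend on $M$ in this proof.

\emph{Step 1: the initial family.} Apply Proposition~\ref{prop:family} with $k=\lceil N/t^2\rceil$. With $\QQ$-probability at least $1/64$, we have $n\geq k/32$ and $\eta^0(U)\leq C$. Given this, the average of $\bQ_t\one_A$ over the marked particles has mean at least $1/M$. It is dominated by the average of $G_t$, whose second moment is at most $M$. By the Paley--Zygmund and Markov inequalities, with $\QQ$-probability at least $c$,
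\begin{equation}\label{eq:init}
\eta^0(\one)\geq\tfrac12,\qquad\eta^0(U)\leq C,\qquad\eta^1(G_t)\leq Ct^{-2},\qquad\eta^1(\bQ_t\one_A)\geq ct^{-2}.
\end{equation}
By Assumption L, the first two conditions imply $c\leq\eta^0\bQ_{t'}\one\leq C$ for all $t'\geq0$. In view of \eqref{eq:return}, it suffices to show that $\PP(\eta^N_t(A)\geq u_1)\geq e^{-CN/t}$ from every configuration satisfying \eqref{eq:init}. From now on $s$ denotes a time in $[0,t]$.

\emph{Step 2: a small advantage for the marked particles.} We define a law $\widehat\QQ$ as follows. Particles still die at rate $V$. A dying particle takes the position and the mark of a parent, chosen with weight $1+\alpha_s$ if marked and weight $1$ if unmarked. Here
\[
\alpha_s=\Big(1+\frac12\int_0^s\nu_{s'}\dd s'\Big)^{-1},\qquad\nu_s=\frac{\eta^N_s(V)}{1+\alpha_s\eta^1_s(\one)}\leq v_*.
\]
A particle of type $j\in\{0,1\}$ then gives birth at rate $(1+j\alpha_s)\nu_s$. Put
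\[
w^j_s=\exp\int_0^s\big(\lambda-(1+j\alpha_{s'})\nu_{s'}\big)\dd s',\qquad Z^j_s=w^j_s\,\eta^j_s.
\]
The choice of $\alpha$ gives $w^1_s=\alpha_s^2w^0_s$. We claim that under $\widehat\QQ$, for $|\ph|\leq1$,
\begin{equation}\label{eq:lln}
\E Z^j_s(\ph)=\eta^j_0\bQ_s\ph,\qquad\operatorname{Var}Z^j_s(\ph)\leq Ce^{Cs}/N.
\end{equation}

Indeed, let $g_{s'}=\bQ_{s-s'}\ph$. By \eqref{eq:duhamel}, the drift of $\eta^j_{s'}(g_{s'})$ is $((1+j\alpha)\nu-\lambda)\eta^j(g)$. So $Z^j_{s'}(g_{s'})$ is a martingale, which gives the mean.

For the variance, consider $Y=\eta^j(g)^2-\eta^j(g^2)/N$. It is a sum of products over distinct particles, so the Leibniz rule applies to its motion. Selection jumps occur at rate at most $Nv_*$ and change $\eta^j(g)$ by at most $2e^{\lambda s}/N$. Hence the drift of $Y$ is $2((1+j\alpha)\nu-\lambda)Y+O(e^{2\lambda s}/N)$. The drift of $(w^j)^2Y$ is therefore $O(e^{Cs}/N)$, and \eqref{eq:lln} follows.

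\emph{Step 3: the family takes over.} Recall that $C\leq t\leq c\log N$, where we may take $C$ large and $c$ small. By \eqref{eq:init}, \eqref{eq:lln} and Chebyshev's inequality, with $\widehat\QQ$-probability at least $1/2$,
\[
Z^0_t(\one)\leq C,\qquad Z^1_t(\one)\leq Ct^{-2},\qquad Z^1_t(A)\geq ct^{-2}.
\]
On this event, since $\alpha_t^{-1}\leq1+v_*t$, we have $w^0_t=Z^0_t(\one)+\alpha_t^{-2}Z^1_t(\one)\leq C$. This means that $\int_0^t\nu_s\dd s\geq\lambda t-C$, so $\alpha_t^{-1}\geq\lambda t/4$. Consequently
\[
\eta^N_t(A)\geq\frac{Z^1_t(A)}{\alpha_t^2w^0_t}\geq u_1,
\]
where $u_1>0$ depends only on $M$ and the model.

\emph{Step 4: the cost.} Let $y=\eta^1_s(\one)$. At a death, the parent is marked with probability $y'=(1+\alpha_s)y/(1+\alpha_sy)$ under $\widehat\QQ$, and with probability $y$ under $\PP$. The relative entropy of this choice is at most $(y'-y)^2/(y(1-y))\leq\alpha_s^2y$, and it is zero if $y\in\{0,1\}$. Moreover
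\[
\alpha_s^2y=\frac{Z^1_s(\one)}{w^0_s}\leq\min\Big(1,\frac{Z^1_s(\one)}{Z^0_s(\one)}\Big).
\]
By \eqref{eq:init} and \eqref{eq:lln}, $\E Z^1_s(\one)\leq Ct^{-2}$, and $Z^0_s(\one)\geq c$ except with probability $Ce^{Ct}/N$. Deaths occur at rate at most $Nv_*$. So the relative entropy $\mathcal H$ of $\widehat\QQ$ with respect to $\PP$ on $[0,t]$ satisfies
\[
\mathcal H\leq Nv_*t\,\big(Ct^{-2}+Ce^{Ct}/N\big)\leq CN/t.
\]
The entropy inequality $\PP(\mathcal E)\geq\exp(-(\mathcal H+\log2)/\widehat\QQ(\mathcal E))$, applied to $\mathcal E=\{\eta^N_t(A)\geq u_1\}$, concludes the proof.\qed

\end{document}
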